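\documentclass[a4paper, 12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\title[Inoue's Calabi--Yau pairs]{Inoue's Calabi--Yau pairs without homological projective duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\J{\mathcal{J}}
\def\M{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\U{\mathcal{U}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\pl{\oplus}
\def\rar{\rightarrow}
\def\Join{\mathrm{Join}}
\def\Bl{\mathrm{Bl}}
\def\pt{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Fact}[Thm]{Fact}
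\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{abstract}
Inoue obtained three pairs of derived equivalent, non-birational Calabi--Yau $3$-folds from joins of $G(2,5)$ with del Pezzo manifolds.
We give a short direct proof of his theorem, which treats the three pairs at once.
The Fourier--Mukai kernel is the cokernel of a $2 \times 2$ matrix, and birationality is excluded by the degree of a single divisor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Calabi--Yau $3$-folds can be derived equivalent without being birational, as the Grassmannian and Pfaffian $3$-folds of Picard number one show \cite{BC}.
Inoue \cite{Ino} found three such pairs of higher Picard number.
He starts from the projective join $\Join(E_1,E_2)$ of two elliptic curves, where $E_1$ is a linear section of $G(2,5)$ and $E_2$ is a linear section of one of the del Pezzo manifolds
\begin{align*}
N = \PP^2 \times \PP^2, \quad \Bl_{\pt}\PP^3, \quad \PP^1 \times \PP^1 \times \PP^1.
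\end{align*}
The first member $X$ of the pair, which he attributes to Galkin, is a general linear section of the resolved join $\J$ of $G(2,5)$ and $N$.
The second member $Y$ is the orthogonal linear section of another resolved join $\J'$.
Both $\J$ and $\J'$ are $\PP^1$-bundles; the definitions are recalled in Section \ref{sec_joins}.
Our purpose is a simpler proof of the main theorem of \cite{Ino}, for the same varieties.

\begin{Thm}[Inoue]\label{main_theorem}
For each of the three choices of $N$, the general orthogonal linear sections $X \subset \J$ and $Y \subset \J'$ have the following properties.
\begin{enumerate}
\item[(i)] They are Calabi--Yau $3$-folds and complete intersections of relative hyperplanes, and $X$ is a smoothing of $\Join(E_1,E_2)$.
\item[(ii)] $D^b(X) \cong D^b(Y)$.
\item[(iii)] $X$ and $Y$ are not birational.
\end{enumerate}
\end{Thm}

Here a Calabi--Yau $3$-fold is a smooth connected complex projective $3$-fold with $K \sim 0$ and $h^1(\cO)=h^2(\cO)=0$.
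\vspace{3mm}

In \cite{Ino}, part (ii) is deduced from homological projective duality (HPD) for categorical joins \cite{KP}, combined with HPD for $G(2,5)$ \cite{KuzHyp} and for projective bundles \cite{KuzHPD}.
Part (iii) rests on a computation of Hodge numbers and on the construction of a flop of $Y$, and it is written out for the first pair only.
Later, Knapp--Scheidegger--Schimannek \cite{KSS} studied such pairs as families of dual linear sections of $G(2,5)$ over a surface, a setting suited to relative HPD.
Morimura \cite{Mor} obtained equivalences linear over this surface for the first two pairs.
His method uses HPD on the generic fiber, information on the singular fibers, and C\u{a}ld\u{a}raru's theory of twisted sheaves on elliptic $3$-folds.
\vspace{3mm}

We also view $X$ and $Y$ as families of curves over a surface $S$, but all we need to know about the singular fibers is that they are curves.
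A point $y \in Y$ gives a $2 \times 2$ matrix on the corresponding fiber of $X$, with cokernel $\cP_y$.
The key observation is that, up to scalars, there is exactly one nonzero map from the universal quotient bundle to $\cP_y$, and that it is surjective.
This determines $\Hom(\cP_y,\cP_{y'})$ on all fibers at once, and (ii) follows because a determinant cannot vanish only in codimension two.
For (iii), we observe that $Y$ carries a base point free divisor of degree $10$ or $15$, whereas a movable divisor on $X$ has degree $0$, $5$, or at least $30$.

Thus no form of HPD is used, nor any semiorthogonal decomposition, moduli space, or flop, and we do not compute the cohomology of $\Omega_X$ or $\Omega_Y$.
Besides standard facts, we quote three general theorems: Bott's theorem, the Bondal--Orlov--Bridgeland criterion, and the Lefschetz theorem for quasi-projective manifolds.
They are stated as Facts \ref{Bott}, \ref{BOB} and \ref{Lefschetz}.

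Several ideas come from earlier work.
The cokernel is the sheaf underlying Kuznetsov's duality for $G(2,5)$ \cite{KuzHyp}.
Shinder--Zhang \cite[Section 2.2]{SZ} use the kernel of the same matrix on a pair of smooth curves, quoting HPD for the equivalence.
The determinant argument is the elementary case of the removable singularities theorem of Bridgeland--Maciocia \cite[Theorem 6.1]{BM}.
Comparing degrees is the usual way to exclude birationality in Picard number one, as in \cite{BC}; see \cite{Cal} for non-birationality arguments for elliptic $3$-folds.
The contractions of $X$ that we use appear in \cite{Ino}.
\vspace{3mm}

Section \ref{sec2} describes the two fibrations and proves (i).
Section \ref{sec3} proves (ii) and then (iii); these two proofs are independent of each other.

\section{Resolved joins and dual elliptic fibrations}\label{sec2}
In this section, we recall the varieties of \cite{Ino} and rewrite them, by linear algebra, as families of linear sections of Grassmannians.
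Projective bundles parametrize lines, and pull-backs are often omitted from the notation.

\subsection{The Grassmannian}
Let $V_5 \cong \CC^5$ and $A = \wedge^2 V_5$. We write
\begin{align*}
G = G(2,V_5) \subset \PP(A), \qquad G' = G(2,V_5^{\vee}) \subset \PP(A^{\vee}).
\end{align*}
The variety $G$ has dimension $6$, degree $5$, and canonical bundle $\cO(-5)$.
Let $0 \rar \U \rar V_5 \otimes \cO \rar \Q \rar 0$ be its tautological sequence, so that $\Omega_G = \U \otimes \Q^{\vee}$.
A sheaf is called acyclic if all its cohomology groups, including $H^0$, vanish.

\begin{Fact}[Bott; see {\cite[Section 4.1]{Wey}}]\label{Bott}
Let $a_1 \geq a_2$ and $b_1 \geq b_2 \geq b_3$ be integers, and let $\Sigma$ denote the Schur functor.
If two entries of $(a_1+4,a_2+3,b_1+2,b_2+1,b_3)$ coincide, then $\Sigma^{a}\U^{\vee} \otimes \Sigma^{b}\Q^{\vee}$ is acyclic.
\end{Fact}

\begin{Lem}\label{acyclic}
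The bundles $\U$ and $\Q^{\vee}$ are acyclic.
So are $\cO(-k)$, $\U(-k)$, $\Q^{\vee}(-k)$ and $\U \otimes \Q^{\vee}(-k)$ for $1 \leq k \leq 4$.
\end{Lem}
\begin{proof}
For $\epsilon,\delta \in \{0,1\}$, the sequence attached to $\U^{\otimes \epsilon} \otimes (\Q^{\vee})^{\otimes \delta}(-k)$ is
\begin{align*}
(4-k,\ 3-k-\epsilon,\ 2+\delta,\ 1,\ 0).
\end{align*}
For $k=2,3,4$, one of the first two entries is $1$ or $0$.
For $k=1$, all five entries lie in $\{0,1,2,3\}$.
For $k=0$ and $\epsilon+\delta=1$, the second and third entries agree.
\end{proof}

\subsection{Resolved joins}\label{sec_joins}
We write $N = \PP_S(\E)$, with $\E$ of rank $r$, as in the following table:
\begin{center}
\vspace{2mm}
\begin{tabular}{cllllll}
\hline
 & $N$ & $S$ & $\E^{\vee}$ & $r$ & $r'$ & $c_2(\E^{\vee})$ \\
\hline
(1) & $\PP^2 \times \PP^2$ & $\PP^2$ & $\cO(1)^{\pl 3}$ & $3$ & $6$ & $3$ \\
(2) & $\Bl_{\pt}\PP^3$ & $\PP^2$ & $\cO(2) \pl \cO(1)$ & $2$ & $7$ & $2$ \\
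(3) & $\PP^1 \times \PP^1 \times \PP^1$ & $\PP^1 \times \PP^1$ & $\cO(1,1)^{\pl 2}$ & $2$ & $6$ & $2$ \\
\hline
\end{tabular}
\vspace{2mm}
\end{center}
Put $B = H^0(S,\E^{\vee})^{\vee}$.
Then $\E$ is a subbundle of $B \otimes \cO_S$, and $r'$ is the rank of its annihilator $\E^{\perp}$:
\begin{align}\label{Eperp}
0 \rar \E^{\perp} \rar B^{\vee} \otimes \cO_S \rar \E^{\vee} \rar 0.
\end{align}
Let $N' = \PP_S(\E^{\perp})$.
There is an embedding $N \subset \PP(B)$ and a morphism $N' \rar \PP(B^{\vee})$.
Let $H_1,H_2,H_1',H_2'$ be the hyperplane classes on $G,N,G',N'$, respectively.
Since $\det \E \cong \det \E^{\perp} \cong \omega_S$, we have $K_N = -rH_2$ and $K_{N'} = -r'H_2'$.

The resolved joins, with their natural morphisms, are
\begin{align*}
\J &= \PP_{G \times N}(\cO(-H_1) \pl \cO(-H_2)) \rar \PP(A \pl B), \\
\J' &= \PP_{G' \times N'}(\cO(-H_1') \pl \cO(-H_2')) \rar \PP(A^{\vee} \pl B^{\vee}).
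\end{align*}
They have dimensions $r+8$ and $r'+8$, and the morphisms are given by the relative hyperplane classes $L$ and $L'$.
Let $W \subset A \pl B$ be a general subspace of codimension $r+5$.
Its annihilator $W^{\perp}$ is a general subspace of codimension $r'+5$.
Inoue's pair is
\begin{align*}
X = \J \times_{\PP(A \pl B)} \PP(W), \qquad Y = \J' \times_{\PP(A^{\vee} \pl B^{\vee})} \PP(W^{\perp}).
\end{align*}

The two summands define two sections of $\J \rar G \times N$, with complement
\begin{align*}
\J^{\circ} = \{ (s,[a,b]) \in S \times \PP(A \pl B) \mid a \neq 0,\ [a] \in G,\ 0 \neq b \in \E_s \}.
\end{align*}
This is a principal $\CC^{\ast}$-bundle over $G \times N$, on which $\cO(-L)$ projects isomorphically onto both summands. Hence
\begin{align}\label{classes}
L \sim H_1 \sim H_2 \ \text{ on } \J^{\circ}, \qquad K_{\J^{\circ}} \sim -5H_1 - rH_2 \sim -(r+5)L.
\end{align}
The images of the two sections in $\PP(A \pl B)$ are the images of $G$ and $N$.
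They have dimension at most $6$ and $r+1$, both less than $r+5$.
So $\PP(W)$ misses them, that is, $X \subset \J^{\circ}$.
The whole of this paragraph applies equally to $Y \subset \J'$.

\subsection{The linear sections as fibrations}
Let $f : X \rar S$ and $g : Y \rar S$ be the projections.

\begin{Prop}\label{fibrations}
There is a subbundle $\F \subset A \otimes \cO_S$ of rank $5$ such that, as schemes over $S$,
\begin{align*}
X \cong \PP_S(\F) \cap (S \times G), \qquad Y \cong \PP_S(\F^{\perp}) \cap (S \times G').
\end{align*}
Every fiber of $f$ and of $g$ has dimension one.
\end{Prop}
\begin{proof}
Since $\PP(W)$ and $\PP(W^{\perp})$ miss the images of $N$ and $N'$, we have
\begin{align}\label{transverse}
W \cap (0 \pl \E_s) = 0, \qquad W^{\perp} \cap (0 \pl \E_s^{\perp}) = 0
\end{align}
for all $s \in S$.
The second equality means that $W + (A \pl \E_s) = A \pl B$.
Thus the spaces $W \cap (A \pl \E_s)$ form a bundle of rank $(10+r)-(r+5) = 5$.
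By the first equality, it projects isomorphically onto a subbundle $\F \subset A \otimes \cO_S$.
This projection identifies $X = \J^{\circ} \cap (S \times \PP(W))$ with $\PP_S(\F) \cap (S \times G)$; the open condition $b \neq 0$ is automatic because $\PP(W)$ misses $G$.
In the same way, the spaces $W^{\perp} \cap (A^{\vee} \pl \E_s^{\perp})$ give a subbundle $\F' \subset A^{\vee} \otimes \cO_S$ of rank $5$ which describes $Y$.
If $(a,b) \in W$ and $(\alpha,\beta) \in W^{\perp}$, with $b \in \E_s$ and $\beta \in \E_s^{\perp}$, then $\alpha(a) = -\beta(b) = 0$.
Therefore $\F' = \F^{\perp}$.

Each fiber $X_s = G \cap \PP(\F_s)$ is cut out in $G$ by five linear forms $\ell_0,\dots,\ell_4$, so it has dimension at least one.
If five forms cut out a set of larger dimension, then some $\ell_j$ vanishes on a component of $G \cap \{\ell_0 = \dots = \ell_{j-1} = 0\}$.
Such a component has dimension at least two and spans at least a plane, so this imposes at least three linear conditions on $\ell_j$.
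Hence the subspaces $F$ with $\dim (G \cap \PP(F)) \geq 2$ have codimension at least three in $G(5,A)$.

For fixed $s$, the map $W \mapsto \F_s$ is defined on the open set (\ref{transverse}) and is $GL(A)$-equivariant.
Its target $G(5,A)$ is homogeneous, so all its fibers have the same dimension.
Thus $\dim X_s \geq 2$ is a condition of codimension at least three on $W$.
As $\dim S = 2$, a general $W$ satisfies it for no $s$.
The same argument applies to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem} {\rm (i)}]
By Proposition \ref{fibrations}, $X$ is not empty.
By Bertini's theorem it is a smooth complete intersection of $r+5$ members of $|L|$, of dimension three.
Adjunction and (\ref{classes}) give $K_X \sim 0$.
The map $f$ is equidimensional between smooth schemes, hence flat.
The Koszul complex of $X_s \subset G$ and Lemma \ref{acyclic} give $h^0(\cO_{X_s}) = h^1(\cO_{X_s}) = 1$.
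So $f_{\ast}\cO_X = \cO_S$, and $R^1f_{\ast}\cO_X \cong R^1f_{\ast}\omega_X \cong \omega_S$ by relative duality.
Since $S$ is rational, the Leray spectral sequence gives $h^0(\cO_X)=1$ and $h^1(\cO_X) = h^2(\cO_X) = 0$.
The proof for $Y$ is identical.

Finally, $\J^{\circ}$ embeds in $\PP(A \pl B)$ because $N$ embeds in $\PP(B)$, so $X = \Join(G,N) \cap \PP(W)$.
The affine cone over $\Join(G,N)$ is the product of the cones over $G$ and $N$.
Both are Cohen--Macaulay, the first by \cite{HocGr} and the second by \cite{HocTor}, as it is a normal toric variety.
Hence the three-dimensional sections of $\Join(G,N)$ by subspaces of codimension $r+5$ form a flat family over an open subset of a Grassmannian.
Write $E_1 = G \cap \PP(W_1)$ and $E_2 = N \cap \PP(W_2)$, with $W_1 \subset A$ and $W_2 \subset B$ of codimensions $5$ and $r$.
The member of the family given by $W_1 \pl W_2$ is $\Join(E_1,E_2)$; it is reduced, being Cohen--Macaulay and generically reduced.
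\end{proof}

\section{Fourier--Mukai partners from dual fibrations}\label{sec3}
In this section, we first construct the equivalence and then compare degrees of divisors on $X$ and $Y$.

\subsection{The derived equivalence}
Let $\U' \subset V_5^{\vee} \otimes \cO_Y$ be the pull-back of the tautological bundle of $G'$.
On $G \times Y$, consider the map of rank two bundles
\begin{align*}
\psi : \U \rar V_5 \otimes \cO \rar \U'^{\vee}, \qquad \M = \coker \psi.
\end{align*}
By Proposition \ref{fibrations}, $X \times_S Y$ is a closed subscheme of $G \times Y$ as well as of $X \times Y$.
We define
\begin{align*}
\cP = \M|_{X \times_S Y}
\end{align*}
and regard it as a sheaf on $X \times Y$.
Its restriction $\cP_y$ to $X \times \{y\}$ is a sheaf on the curve $X_{g(y)}$, so it is also a sheaf on $G$.
The following is a precise form of Theorem \ref{main_theorem} (ii).

\begin{Thm}\label{equivalence}
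The integral functor $D^b(Y) \rar D^b(X)$ with kernel $\cP$ is an equivalence.
\end{Thm}

We check the standard criterion.

\begin{Fact}[{\cite{BO,Bri}; see \cite[Theorem 3.1]{BM}}]\label{BOB}
Let $X$ and $Y$ be smooth projective varieties of the same dimension with $K_X \sim 0$, and let $\cP$ be a coherent sheaf on $X \times Y$, flat over $Y$.
Suppose that $\Hom_X(\cP_y,\cP_y) = \CC$ for all $y$, and that $\Ext^p_X(\cP_y,\cP_{y'}) = 0$ for all $p$ and all $y \neq y'$.
Then $\cP$ is the kernel of an equivalence $D^b(Y) \rar D^b(X)$.
\end{Fact}

For $y \in Y$, let $T_y \subset V_5$ be the three-dimensional annihilator of $\U'_y$.
The point $y$ is determined by $g(y)$ and $T_y$.
We write $\M_y = \M|_{G \times \{y\}}$.

\begin{Lem}\label{resolution}
The sheaf $\cP$ is flat over $Y$, and for each $y$ there are exact sequences on $G$
\begin{gather}
0 \rar \U \rar (V_5/T_y) \otimes \cO \rar \M_y \rar 0, \label{seqM}\\
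0 \rar \M_y(-4) \rar \M_y(-3)^{\pl 4} \rar \M_y(-2)^{\pl 6} \rar \M_y(-1)^{\pl 4} \rar \M_y \rar \cP_y \rar 0. \label{seqP}
\end{gather}
\end{Lem}
\begin{proof}
By Proposition \ref{fibrations}, $\wedge^2 \U'$ is a line subbundle of $g^{\ast}\F^{\perp}$.
Near $y$, choose a frame $\ell_0,\dots,\ell_4$ of $g^{\ast}\F^{\perp}$ such that $\ell_0$ generates $\wedge^2\U'$.
These five linear forms define $X \times_S Y$ in $G \times Y$.
The form $\ell_0$ is $\det \psi$, so it annihilates $\M$.
Hence $\cP$ is the cokernel of the last differential of the complex of vector bundles
\begin{align*}
C_{\bullet} = [\U \xrightarrow{\psi} \U'^{\vee}] \otimes \mathrm{Koszul}(\ell_1,\dots,\ell_4).
\end{align*}

Restrict to $G \times \{y\}$.
There $\det\psi = \ell_0$ is not identically zero, which gives (\ref{seqM}).
Thus $\M_y$ has a locally free resolution of length one, and its support is the divisor $\{\ell_0 = 0\}$.
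So it is Cohen--Macaulay of dimension five.
The forms $\ell_1,\dots,\ell_4$ cut its support down to the curve $X_{g(y)}$, and therefore form an $\M_y$-regular sequence along this curve.
This gives (\ref{seqP}).
We have shown that $C_{\bullet}|_{G \times \{y\}}$ is exact in positive degrees, so $\cP$ is flat over $Y$ by the local criterion of flatness \cite[Tag 00MI]{Stacks}.
\end{proof}

\begin{Lem}\label{homs}
$\Hom_X(\cP_y,\cP_{y'})$ is $\CC$ if $y = y'$, and is zero otherwise.
\end{Lem}
\begin{proof}
By (\ref{seqM}) and Lemma \ref{acyclic}, the sheaves $\M_y(-k)$ and $\Q^{\vee} \otimes \M_y(-k)$ are acyclic for $1 \leq k \leq 4$.
Using first (\ref{seqP}), and then (\ref{seqM}) with the acyclicity of $\U$ and $\Q^{\vee}$, we obtain
\begin{align*}
H^0(\cP_y) &= H^0(\M_y) = V_5/T_y, \\
\Hom_G(\Q,\cP_y) &= H^0(\Q^{\vee} \otimes \M_y) = H^1(\Omega_G) = \CC.
\end{align*}
The surjection $V_5 \otimes \cO \rar \cP_y$ kills $\U$, so it induces a surjection $q_y : \Q \rar \cP_y$.
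By the first line, the induced map $V_5 \rar H^0(\cP_y)$ has kernel $T_y$.
By the second line, $q_y$ spans $\Hom_G(\Q,\cP_y)$.

Let $u : \cP_y \rar \cP_{y'}$ be nonzero.
The supports meet, so $g(y) = g(y')$, and $u$ is a map of sheaves on the curve $X_{g(y)} \subset G$.
Since $q_y$ is surjective, $u \circ q_y = c\, q_{y'}$ with $c \neq 0$.
On global sections this gives $T_y \subset T_{y'}$.
Hence $y = y'$ and $u = c \cdot \mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
It remains to prove $\Ext^{\bullet}_X(\cP_y,\cP_{y'}) = 0$ for $y \neq y'$.
By Lemma \ref{homs} and Serre duality, only $\Ext^1$ and $\Ext^2$ can be nonzero.

Let $\cP^{(1)}, \cP^{(2)}$ be the two pull-backs of $\cP$ to $X \times Y \times Y$, and let $\mathcal{R}$ be the derived push-forward of $R\mathcal{H}om(\cP^{(1)},\cP^{(2)})$ to $Y \times Y$.
This is a perfect complex.
By flatness and base change, its derived fiber at $(y,y')$ is $R\Hom_X(\cP_y,\cP_{y'})$.
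Near a point with $y \neq y'$, a minimal free complex representing $\mathcal{R}$ therefore has just two terms,
\begin{align*}
d : \cO^{\pl e_1} \rar \cO^{\pl e_2}, \qquad e_p = \dim \Ext^p_X(\cP_y,\cP_{y'}).
\end{align*}
Sheaves on different fibers of $f$ have disjoint supports, so $d$ is invertible outside $Y \times_S Y$.
This subset has dimension four, hence codimension two.
Thus $e_1 = e_2$, and $\det d$ has no zeros outside a set of codimension two.
So $\det d$ has no zeros at all, and $\mathcal{R}$ vanishes near $(y,y')$.
Now Fact \ref{BOB} applies.
\end{proof}

\subsection{Degrees of movable divisors}
We call a divisor $D$ movable if $|D|$ is nonempty and has no fixed component.
To find all divisors on $X$, we apply the Lefschetz theorem to the open variety $\J^{\circ}$.

\begin{Fact}[{\cite[Part II, Section 1.2]{GM}}]\label{Lefschetz}
Let $Z \subset \PP^n$ be a smooth connected locally closed subvariety, and let $\Lambda$ be a general linear subspace of codimension $c < \dim Z$.
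Then $\pi_j(Z \cap \Lambda) \rar \pi_j(Z)$ is bijective for $j < \dim Z - c$ and surjective for $j = \dim Z - c$.
In particular, $H^j(Z,\ZZ) \cong H^j(Z \cap \Lambda,\ZZ)$ for $j < \dim Z - c$.
\end{Fact}

Let $h_j$ be the pull-backs to $N$ of the hyperplane classes of the factors in cases (1) and (3).
In case (2), let $h_1$ and $h_2$ be the pull-backs of the hyperplane classes under $N \rar \PP^2$ and $N \rar \PP^3$.
In each case the $h_j$ are base point free, they form a basis of $\Pic N = H^2(N,\ZZ)$, and $\sum h_j = H_2$.

\begin{Lem}\label{movable}
Every movable divisor $D$ on $X$ is linearly equivalent to $\sum m_j h_j$ with integers $m_j \geq 0$.
In particular, it is nef.
\end{Lem}
\begin{proof}
Since $H^1(G \times N,\ZZ) = 0$, the Gysin sequence of the $\CC^{\ast}$-bundle $\J^{\circ} \rar G \times N$ shows that $H_1$ and the $h_j$ generate $H^2(\J^{\circ},\ZZ)$.
By (\ref{classes}), the $h_j$ suffice.
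By Fact \ref{Lefschetz} for $\J^{\circ} \subset \PP(A \pl B)$, they generate $H^2(X,\ZZ) = \Pic X$.
So $D \sim \sum m_j h_j$ with $m_j \in \ZZ$.

The class $\sum h_j \sim L$ is ample on $X$, so $X \rar N$ is finite.
Fix $j$, and consider the morphism on $X$ defined by the classes $h_k$ with $k \neq j$.
We claim that the curves it contracts cover at least a surface.
This is clear when the target is $\PP^2$ or $\PP^1 \times \PP^1$.
The only other possibility is $X \rar N \rar \PP^3$ in case (2).
There $X \rar N$ is a finite map of $3$-folds, hence surjective, and the preimage of the exceptional divisor is a surface contracted to a point.

The base locus of $|D|$ has dimension at most one, so some contracted irreducible curve $C$ is not contained in it.
Then
\begin{align*}
0 \leq D \cdot C = m_j (h_j \cdot C) = m_j (L \cdot C),
\end{align*}
and $L \cdot C > 0$ gives $m_j \geq 0$.
\end{proof}

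\begin{Lem}\label{degrees}
A movable divisor $D$ on $X$ has $D^3 = 0$, $D^3 = 5$, or $D^3 \geq 30$.
On the other hand, $(L'|_Y)^3 = 15, 10, 10$ in cases {\rm (1)}, {\rm (2)}, {\rm (3)}, respectively.
\end{Lem}
\begin{proof}
The class of $X$ in $\J$ is $L^{r+5}$.
Its push-forward to $G \times N$ is the Segre class $\sum_{p+q = r+4} H_1^p H_2^q$.
When we multiply by the cube of a divisor $M$ on $N$, only $p = 6$ contributes, and $H_1^6 = 5$. Hence
\begin{align}\label{cube}
(M|_X)^3 = 5\, (M^3 \cdot H_2^{r-2})_N.
\end{align}
For $D \sim \sum m_j h_j$, the number $D^3/5$ is therefore
\begin{align*}
3m_1m_2(m_1+m_2), \qquad 3m_1m_2(m_1+m_2) + m_2^3, \qquad 6m_1m_2m_3
\end{align*}
in the three cases; in case (2) we used $h_1^3 = 0$ and $h_1^2h_2 = h_1h_2^2 = h_2^3 = 1$.
For nonnegative integers $m_j$, each expression is $0$, $1$, or at least $6$.
By Lemma \ref{movable}, this proves the first assertion.

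Formula (\ref{cube}) holds for $Y$ and $N'$ by the same proof, and $L' \sim H_2'$ on $Y$.
Since $c(\E^{\perp})^{-1} = c(\E^{\vee})$ by (\ref{Eperp}), we obtain
\begin{align*}
(L'|_Y)^3 = 5\, (H_2')^{r'+1} = 5\, s_2(\E^{\perp}) = 5\, c_2(\E^{\vee}).
\end{align*}
The values of $c_2(\E^{\vee})$ are listed in Section \ref{sec_joins}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem} {\rm (iii)}]
Suppose that $\varphi : X \dashrightarrow Y$ is birational.
We recall why $\varphi$ is an isomorphism in codimension one.
It is defined outside a set of codimension two, so the pull-back of a nowhere vanishing $3$-form on $Y$ extends to a nonzero $3$-form on $X$.
This form vanishes nowhere because $K_X \sim 0$.
Hence $\varphi$ is \'{e}tale, and so an open immersion, on its domain of definition.
The same holds for $\varphi^{-1}$.

Let $D$ be the divisor class on $X$ corresponding to the base point free class $L'|_Y$.
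Then $D$ is movable, and $h^0(X,mD) = h^0(Y,mL')$ for all $m$.
By Lemma \ref{movable}, $D$ is nef.
A nef divisor $M$ on a projective $3$-fold satisfies $h^0(mM) = M^3m^3/6 + O(m^2)$ \cite[Corollary 1.4.41]{Laz}.
Thus $D^3 = (L'|_Y)^3 \in \{10,15\}$, which contradicts Lemma \ref{degrees}.
\end{proof}

\begin{Rem}
The last proof does not use that $X$ and $Y$ come from the same $W$.
So $X$ and $Y$ are not birational even when the two general subspaces are chosen independently.
Also, since $\cP$ is a sheaf on $X \times_S Y$, the equivalence of Theorem \ref{equivalence} is linear over $S$ in all three cases.
\end{Rem}

\begin{thebibliography}{Kuz2}

\bibitem[BO]{BO}
A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[BC]{BC}
L.~Borisov and A.~C\u{a}ld\u{a}raru, \emph{The Pfaffian--Grassmannian derived equivalence}, J. Algebraic Geom. \textbf{18} (2009), 201--222.

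\bibitem[Bri]{Bri}
T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem[BM]{BM}
T.~Bridgeland and A.~Maciocia, \emph{Fourier--Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. \textbf{11} (2002), 629--657; arXiv:math/9908022.

\bibitem[C\u{a}l]{Cal}
A.~C\u{a}ld\u{a}raru, \emph{Non-birational Calabi--Yau threefolds that are derived equivalent}, arXiv:math/0601232.

\bibitem[GM]{GM}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem[Hoc1]{HocTor}
M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. \textbf{96} (1972), 318--337.

\bibitem[Hoc2]{HocGr}
M.~Hochster, \emph{Grassmannians and their Schubert subvarieties are arithmetically Cohen--Macaulay}, J. Algebra \textbf{25} (1973), 40--57.

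\bibitem[Ino]{Ino}
D.~Inoue, \emph{Calabi--Yau 3-folds from projective joins of del Pezzo manifolds}, arXiv:1902.10040.

\bibitem[KSS]{KSS}
J.~Knapp, E.~Scheidegger and T.~Schimannek, \emph{On genus one fibered Calabi--Yau threefolds with 5-sections}, arXiv:2107.05647.

\bibitem[Kuz1]{KuzHyp}
A.~Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math. \textbf{70} (2006), 447--547.

\bibitem[Kuz2]{KuzHPD}
A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. IH\'{E}S \textbf{105} (2007), 157--220.

\bibitem[KP]{KP}
A.~Kuznetsov and A.~Perry, \emph{Categorical joins}, J. Amer. Math. Soc. \textbf{34} (2021), 505--564; arXiv:1804.00144.

\bibitem[Laz]{Laz}
R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[Mor]{Mor}
H.~Morimura, \emph{Reduced Tate--Shafarevich group}, arXiv:2205.11268. See also \emph{Totaro--Vial lemma in F-theory}, arXiv:2301.12751, Section 8.

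\bibitem[SZ]{SZ}
E.~Shinder and Z.~Zhang, \emph{L-equivalence for degree five elliptic curves, elliptic fibrations and K3 surfaces}, arXiv:1907.01335.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \texttt{stacks.math.columbia.edu}.

\bibitem[Wey]{Wey}
J.~Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
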